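\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{mathptmx}
\usepackage{hyperref}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\inter}{int}

\newcommand{\dd}{\textup{d}}
\newcommand{\real}{{\mathbb R}}
\newcommand{\SSS}{{\mathbb S}}
\newcommand{\bt}{{\bf t}}
\newcommand{\bn}{{\bf n}}
\newcommand{\bb}{{\bf b}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bv}{{\bf v}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{Natural boundaries of pseudospherical surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

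\begin{abstract}
By a theorem of Popov and Brander, a space curve with non-vanishing curvature and torsion $\tau\neq\pm1$ is a cuspidal edge of exactly one pseudospherical wave front. We remove the assumption that the surface is a wave front, and with it all differentiability of the surface at the curve. Let a $C^3$ surface of Gauss curvature $-1$ be merely continuous up to a smooth curve with non-vanishing curvature. We prove that if the mean curvature is unbounded near every point of the curve, then $\tau$ never takes the values $\pm1$, and the surface is one of the two sheets of that wave front. The same holds if the surface cannot be continued across any point of the curve, provided that the curve has no arc of constant torsion $\pm1$. Both statements are false for surfaces of class $C^{2,1}$.
\end{abstract}


\maketitle

\section{Introduction}

A surface of Gauss curvature $K=-1$ in $\real^3$ is never complete, by Hilbert's theorem, and so one would like to know where and how such a surface ends. The familiar picture is the rim of Beltrami's pseudosphere. The tangent plane extends to the rim, the asymptotic parametrization extends smoothly past it, and the extended surface is a wave front with a cuspidal edge.

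D.~Brander \cite[Theorem 4.3]{brander} showed that this picture can be realized along any space curve $\gamma$ with curvature $\kappa\neq0$ and torsion $\tau\neq\pm1$. There is a unique pseudospherical wave front $F$ having $\gamma$ as a non-characteristic singular curve, and it is generated by an explicit loop group potential. The existence and uniqueness had been obtained earlier by A.~Popov \cite{popov}.

One of the motivations given in \cite{brander} is the problem of describing the natural boundaries of regular pseudospherical surfaces. The theorem just quoted applies to this problem only when the surface is already known to extend as a wave front. A surface that ends at $\gamma$ need not, a priori, have a limiting tangent plane there, or finite area, or bounded asymptotic coordinates. Its asymptotic curves might accumulate on $\gamma$, or return to it at every scale. In this article we prove that none of this happens along a natural boundary with $\kappa\neq0$ and $\tau\neq\pm1$, and that the condition on the torsion is forced when the boundary is singular.

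\subsection{Main results}
Let $\gamma$ be a smooth curve with non-vanishing curvature. We say that an immersed $C^3$ surface with $K=-1$ is \emph{bordered by $\gamma$} if it extends \emph{continuously} to a boundary arc that parametrizes $\gamma$. We call $\gamma$ a \emph{singular boundary} if the mean curvature is unbounded in every neighbourhood of every boundary point, and a \emph{natural boundary} if the surface cannot be continued as a regular pseudospherical surface across any boundary point.

Theorem \ref{mainthm} states that $\gamma$ is a singular boundary of some surface if and only if $\tau\neq\pm1$ everywhere. In that case there are \emph{exactly two} such surfaces near $\gamma$, namely the two sheets into which $\gamma$ divides the wave front $F$. Thus the uniqueness in the theorem of Popov and Brander holds among all bordered surfaces, and the extension as a smooth wave front is part of the conclusion. The same is true for natural boundaries, as long as $\gamma$ contains no arc with $\tau\equiv1$ or $\tau\equiv-1$. For instance, a pseudospherical surface that ends on an arc of the unit circle, and can be continued across no point of it, coincides near the arc with the pseudosphere.

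On the way we obtain a boundary regularity result, Theorem \ref{densethm}. If $\tau\neq\pm1$, then \emph{every} surface bordered by $\gamma$ extends as a wave front across a dense open subset of the boundary.

The examples in Section \ref{examplesection} show that the hypotheses are needed. In particular, $C^3$ cannot be weakened to $C^{2,1}$: every curve with $\tau>1$ is a singular boundary of a $C^{2,1}$ pseudospherical surface whose tangent plane has no limit at a prescribed point of the curve.

\subsection{Concluding remarks}
The singularities that appear when a pseudospherical surface is continued as far as possible were studied by Amsler \cite{amsler} and Wissler \cite{wissler}. For wave fronts and frontals, the generic singularities were found by Ishikawa and Machida \cite{ishimach}, and their generic bifurcations by Brander and Tari \cite{brandertari}. In these two works, as in \cite{brander}, the surface is given as a smooth map on a full neighbourhood of the singular point. For $K=+1$ one can appeal to elliptic boundary regularity, as G\'alvez, Hauswirth and Mira \cite{ghm} do for isolated singularities. We know of no earlier result of that kind for $K=-1$.

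Here the place of elliptic estimates is taken by an estimate for asymptotic curves that is independent of their length and curvature, Lemma \ref{estimate}. Its proof uses a substitution known from the work of Doss and Sussmann on stochastic differential equations (see \cite{sussmann}). We also use Rad\'o's method of counting saddle points (see \cite{hmw}), the leaf space of a planar foliation \cite{haefligerreeb}, and Toda's generalized d'Alembert method \cite{toda}.

Two cases are not classified here: curves whose curvature has zeros, and natural boundaries that contain an arc of constant torsion $\pm1$. Examples \ref{charexample} and \ref{diniexample} show that other kinds of boundary behaviour occur in both.

\section{Pseudospherical nets and bordered surfaces}

Throughout, $J$ is an open interval and $\gamma:J\to\real^3$ is a smooth curve parametrized by arc length, with curvature $\kappa>0$, torsion $\tau$ and Frenet frame $(\bt,\bn,\bb)$, so that $\bb'=-\tau\bn$. We fix a differentiability class $k$ with $3\le k\le\infty$.

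\subsection{Nets}
A \emph{net} is a $C^{k-1}$ map $(f,N)$ from a domain in the $(x,y)$-plane into $\real^3\times\SSS^2$ such that
\begin{equation}\label{net}
f_x=N\times N_x,\qquad f_y=-N\times N_y,\qquad |f_x|=|f_y|=1.
\end{equation}
These are the pseudospherical wave fronts of \cite{brander}, in unit speed coordinates. We often write just $f$ for the net. If $\phi$ is the angle defined by $f_y=\cos\phi\,f_x+\sin\phi\,N\times f_x$, then
\begin{equation}\label{structure}
\begin{aligned}
N_x&=f_x\times N, & N_y&=-f_y\times N, & f_{xy}&=\sin\phi\,N,\\
f_{xx}&=-\phi_x\,N\times f_x,\quad & f_{yy}&=\phi_y\,N\times f_y,\quad & \phi_{xy}&=\sin\phi.
\end{aligned}
\end{equation}
The map $(f,N)$ is an immersion. At the \emph{singular} points, where $\sin\phi=0$, the rank of $f$ is one. Near any other point $f$ parametrizes a $C^k$ surface with $K=-1$ and mean curvature $H=-\cot\phi$.

The equations \eqref{net} are preserved if we change the sign of $x$, $y$ or $N$. They are also preserved if we interchange $x$ and $y$ and replace $f$ by $-f$. We call this operation \emph{reflection}; it changes the sign of the torsion of a curve.

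We use two standard facts about this hyperbolic system (see \cite{toda,brandersvensson}, and \cite{dorfster} for finite differentiability). The \emph{Goursat problem}, in which $N$ is prescribed as a unit speed $C^{k-1}$ curve on a horizontal and a vertical segment that meet, has a solution on the product rectangle, unique up to a translation of $f$. For the \emph{Cauchy problem}, the values of $(f,N)$ on an arc with $x'y'\neq0$ determine the net on the triangles cut off from this arc by horizontal and vertical lines.

\subsection{The frontal generated by a curve}
Set
\[
A=\frac{1+\tau}2,\qquad B=\frac{1-\tau}2,
\]
and let $\omega(\xi,\eta)$ be the solution on $J\times J$ of
\begin{equation}\label{omega}
\omega_{\xi\eta}=A(\xi)B(\eta)\sin\omega,\qquad \omega(s,s)=0,\qquad \omega_\eta(s,s)=\kappa(s).
\end{equation}
Write $\dd x=A(\xi)\dd\xi$ and $\dd y=B(\eta)\dd\eta$. The first equation of \eqref{omega} is the integrability condition for
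\begin{equation}\label{frontal}
\begin{gathered}
\dd F=\bu\,\dd x+\bv\,\dd y,\qquad \dd\nu=(\bu\,\dd x-\bv\,\dd y)\times\nu,\\
\dd\bu=-\omega_\xi\,\nu\times\bu\,\dd\xi+\sin\omega\,\nu\,\dd y,
\end{gathered}
\end{equation}
where $\bu,\nu$ are orthonormal and $\bv=\cos\omega\,\bu+\sin\omega\,\nu\times\bu$. On the diagonal these are the Frenet equations, so there is a smooth solution with $(F,\bu,\nu)(s,s)=(\gamma,\bt,\bb)(s)$.

This is the frontal associated to $\gamma$ in \cite[Theorem 4.3]{brander}. Near a point $(s,s)$ with $\tau(s)\neq\pm1$ it is a net in the coordinates $(x,y)$, with $\phi=\omega$. It has a cuspidal edge there, and in particular is locally injective. The \emph{sheets} of $F$ are its restrictions to $\{\xi\le\eta\}$ and $\{\eta\le\xi\}$. They are interchanged by reflection, and also by reversing the direction of $\gamma$. We need the uniqueness of $F$ in the following form.

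\begin{lemma}\label{identify}
Suppose that a net $f$ has a $C^1$ curve $c(s)=(x(s),y(s))$ of singular points with $f(c(s))=\gamma(s)$. Then $\tau\neq\pm1$ along $c$, and $f(x(\xi),y(\eta))=F(\xi,\eta)$ near the diagonal.
\end{lemma}
\begin{proof}
After changing signs, $f_x=f_y=\bt$ along $c$. Differentiating gives $\kappa\bn=x'f_{xx}=y'f_{yy}$. Hence $x'y'\neq0$ and $N\perp\bn$, and we can take $N=\bb$. Differentiating $f$ and $N$ along $c$ gives $x'+y'=1$ and $x'-y'=\tau$. Thus $x'=A$ and $y'=B$, and the two nets have the same Cauchy data.
\end{proof}

\subsection{Bordered surfaces}
Let $M$ be a topological surface homeomorphic to $J\times[0,1)$. We identify its boundary with $J$, and denote its interior by $\Omega$. Only $\Omega$ is given a differentiable structure.

\begin{definition}
A \emph{pseudospherical surface bordered by $\gamma$} is a continuous map $f:M\to\real^3$ such that $f|_J=\gamma$ and $f|_\Omega$ is a $C^k$ immersion with $K=-1$. A point $s\in J$ is called
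\begin{enumerate}
\item \emph{removable} if $f$ maps a neighbourhood of $s$ injectively into an embedded $C^k$ surface, without boundary, that has $K=-1$;
\item \emph{cuspidal} if $\tau(s)\neq\pm1$ and $f=F\circ h$ near $s$, where $h$ is a homeomorphism onto a neighbourhood of $(s,s)$ in $\{\xi\le\eta\}$ or in $\{\eta\le\xi\}$, with $h(s')=(s',s')$ for $s'\in J$.
\end{enumerate}
\end{definition}

Both conditions are open. The mean curvature is bounded near a removable point, and $|H|\to\infty$ at a cuspidal point. Along an interval of cuspidal points the local maps $h$ fit together, and the sheet does not change.

From now on $f$ is a bordered surface, with unit normal $N$ on $\Omega$. Since $\Omega$ is simply connected, there is a local diffeomorphism
\[
D=(x,y):\Omega\to\real^2
\]
in terms of which $(f,N)$ is locally a net \cite{hartmanwintner}. It need not be injective or bounded. The maximal integral curves of $\partial_x$ and $\partial_y$ are the \emph{$x$-leaves} and \emph{$y$-leaves}.

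Our problem is local along $J$. To \emph{shrink} $M$ means to replace it by a small open half-disc around a boundary point. After shrinking, we always assume that
\begin{equation}\label{convex}
\langle\gamma(s')-\gamma(s),\bn(s)\rangle>0\qquad\text{for }s'\neq s,
\end{equation}
and that $f(M)$ lies in a small ball on which two smooth functions $\sigma$ and $r$ are defined as follows. The value $\sigma(X)$ is the parameter of the point nearest to $X$ on a fixed short arc of the original curve, and
\[
r(X)=\langle X-\gamma(\sigma(X)),\bn(\sigma(X))\rangle.
\]
The level sets of $\sigma$ are normal planes of $\gamma$, and $r$ vanishes on $\gamma$. We also assume that the diameter of the ball is less than the constant $d_0$ of Lemma \ref{estimate}.

The following facts will be used repeatedly.
\begin{itemize}
\item[(P1)] A height function $\langle f,e\rangle$, $e\in\SSS^2$, has only non-degenerate saddles as critical points in $\Omega$. In particular it has no local extremum there.
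\item[(P2)] Each leaf is a properly embedded line that separates $\Omega$, and an $x$-leaf meets a $y$-leaf at most once. This is the Poincar\'e--Bendixson theory of vector fields without zeros in the plane.
\item[(P3)] The fibres of $f$ are countable, so each $s\in J$ lies in arbitrarily small compact half-discs $V$ whose frontier in $M$ misses $f^{-1}(\gamma(s))$. A connected set that meets $V$, and whose image under $f$ is close enough to $\gamma(s)$, is then contained in $V$.
\item[(P4)] Let $G\subset\real^2$, and let $\iota:G\to M$ be continuous with relatively compact image. Suppose that $f\circ\iota$ has a limit at $z\in\overline G$, and that arbitrarily small neighbourhoods of $z$ meet $G$ in connected sets. Then $\iota$ has a limit at $z$, because its cluster set is a continuum in a fibre of $f$.
\end{itemize}

\subsection{Extension and lifting}

\begin{lemma}\label{dalembert}
Let $\Gamma_1$ be an open arc of an $x$-leaf and $\Gamma_2$ an open arc of a $y$-leaf; they need not meet. There is a net $(\tilde f,\tilde N)$ on $x(\Gamma_1)\times y(\Gamma_2)$ such that $(f,N)=(\tilde f,\tilde N)\circ D$ at every point whose $y$-leaf meets $\Gamma_1$ and whose $x$-leaf meets $\Gamma_2$.
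\end{lemma}
\begin{proof}
We use the generalized d'Alembert method \cite{toda}, in the form given in \cite[Sections 2.3 and 4.1]{brander}. Let $\hat E$ be an extended frame for $N$ on $\Omega$, so that, up to a translation, $N=\Ad_{\hat E}e_3$ and $f=\lambda\,\partial_\lambda\hat E\,\hat E^{-1}$ at $\lambda=1$. It takes values in a twisted loop group $\mathcal G$ on which both normalized Birkhoff factorizations are globally defined and real analytic \cite{jgp}. Write
\[
\hat E=\hat X\hat G_-=\hat Y\hat G_+,\qquad \hat X,\hat G_+\in\mathcal G^+,\quad \hat Y,\hat G_-\in\mathcal G^-,
\]
with $\hat X|_{\lambda=0}=\hat Y|_{\lambda=\infty}=I$. Then $\hat X^{-1}\dd\hat X=\lambda\chi\,\dd x$ and $\hat Y^{-1}\dd\hat Y=\lambda^{-1}\psi\,\dd y$, with $|\chi|=|\psi|=1$. In particular $\hat X$ is constant on $y$-leaves and $\hat Y$ on $x$-leaves.

Regard $\hat X|_{\Gamma_1}$ and $\hat Y|_{\Gamma_2}$ as functions of $x$ and $y$, and factor $\hat X(x)^{-1}\hat Y(y)=\hat H_-\hat H_+$. Then $\hat X\hat H_-$ is an extended frame of a net on the rectangle. At a point as in the statement we have $\hat H_-\hat H_+=\hat G_-\hat G_+^{-1}$. The two frames therefore differ by a diagonal right factor independent of $\lambda$, which affects neither $f$ nor $N$.
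\end{proof}

A \emph{lift} of a net $\tilde f$ over a set $G$ is a continuous map $\iota:G\to\Omega$ with $D\circ\iota=\mathrm{id}$ and $(f,N)\circ\iota=(\tilde f,\tilde N)$. We allow the plane to be reparametrized by $x=x(\xi)$, $y=y(\eta)$.

Let $R$ be a closed coordinate rectangle in the domain of $\tilde f$, and let $\Gamma$ be either a pair of adjacent sides of $R$ or a diagonal. For $z\in R$ let $T_z$ be, in the first case, the closed rectangle spanned by $z$ and the common vertex of the two sides. In the second case let it be the closed triangle bounded by $\Gamma$ and the horizontal and vertical segments from $z$. Given a lift over $\Gamma$, let $Q$ be the set of $z$ such that it continues to a lift over $T_z$. These lifts agree, and define a lift $\iota$ over $Q$. An \emph{obstacle} is a point $z\notin Q$ with $T_z\setminus\{z\}\subset Q$.

\begin{lemma}\label{lifting}
The set $Q$ is open in $R$, and $T_z$ contains an obstacle whenever $z\notin Q$. If $\iota(Q)$ is relatively compact in $M$, then at each obstacle $\iota$ converges to a point of $J$. In that case $z\in Q$ whenever $\tilde f(T_z)$ misses $\gamma(J)$.
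\end{lemma}
\begin{proof}
A section of the local homeomorphism $D$ over $T_z$ extends to a neighbourhood. By uniqueness in the Goursat or Cauchy problem, the extension is a lift over $T_{z'}$ for all $z'$ near $z$. Hence $Q$ is open. If $z\notin Q$, a point $z'\in T_z\setminus Q$ for which $T_{z'}$ has least perimeter is an obstacle. At an obstacle $\iota$ has a limit by (P4), and this limit is not in $\Omega$, since the obstacle would then belong to $Q$.
\end{proof}

In every application $\tilde f(R)$ will be close to a point of $\gamma$, and the relative compactness follows from (P3).

\begin{remark}\label{halfnbhd}
Suppose that a lift over one side of a $C^1$ arc $c$ extends continuously to $c$, and maps $c$ injectively into $J$. By invariance of domain, it is a homeomorphism from a half-neighbourhood of $c$ onto an open subset of $M$. If $\tilde f$ is regular along $c$, the points of $\iota(c)$ are therefore removable.
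\end{remark}

\section{Asymptotic curves near the boundary}

\subsection{An estimate for asymptotic curves}
An asymptotic curve of small diameter can be very long and very curved. However, $\sin\phi$ does not change sign along it, and this is enough to control it.

\begin{lemma}\label{estimate}
There are absolute constants $C$ and $d_0>0$, with $Cd_0\le1/4$, such that the following holds. Let $L$ be an arc from $p$ to $q$ of an $x$-leaf of a regular pseudospherical surface, with $d:=\diam f(L)\le d_0$. Set
\[
X=f(q)-f(p),\qquad w=\int_p^q\sin\phi\,\dd x,\qquad a=f_y,\qquad m=f_y\times N.
\]
Then $|w|\le2|X|$ and, for some real number $\zeta$,
\begin{align}
|X-\zeta a(p)-w\,m(p)|&\le Cd\,|w|,\label{est1}\\
|N(q)-N(p)-X\times N(p)|&\le Cd\,|X|.\label{est2}
\end{align}
The same holds for a $y$-leaf, with $w=\int\sin\phi\,\dd y$, $a=f_x$, $m=N\times f_x$, and with $X$ replaced by $-X$ in \eqref{est2}.
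\end{lemma}
\begin{proof}
Regard $X$, $w$ and $\zeta:=\int_p^q\cos\phi\,\dd x$ as functions of $q\in L$, and denote values at $p$ by a subscript $0$. By \eqref{structure},
\[
\dd X=a\,\dd\zeta+m\,\dd w,\quad \dd a=N\dd w,\quad \dd m=-N\dd\zeta,\quad \dd N=m\,\dd\zeta-a\,\dd w.
\]
We eliminate $\dd\zeta$ by setting $\bar m=m\cos\zeta+N\sin\zeta$ and $\bar N=N\cos\zeta-m\sin\zeta$:
\[
\dd(X-\zeta a)=(m-\zeta N)\dd w,\qquad \dd\bar m=-a\sin\zeta\,\dd w,\qquad \dd\bar N=-a\cos\zeta\,\dd w.
\]
Let $\epsilon=\max_L(|\zeta|+|w|)$, and suppose that $\epsilon\le1$. Since $w$ is monotone, integration gives $a=a_0+O(|w|)$, then $\bar m=m_0+O(\epsilon|w|)$ and $\bar N=N_0-wa_0+O(\epsilon|w|)$. It follows that
\[
X=\zeta a_0+wm_0+O(\epsilon|w|),\qquad N=N_0+\zeta m_0-wa_0+O\big(\epsilon(|\zeta|+|w|)\big),
\]
with absolute constants. Hence there is an absolute $\epsilon_0>0$ such that $\epsilon\le\epsilon_0$ implies $|\zeta|+|w|\le2|X|$, and so $\epsilon\le2d$. Apply this to the initial subarcs of $L$. By continuity, $\epsilon\le2d$ whenever $d<\epsilon_0/2$. Since $(\zeta a_0+wm_0)\times N_0=\zeta m_0-wa_0$, both estimates follow. The case of a $y$-leaf is obtained by reflection.
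\end{proof}

\subsection{Leaves that accumulate on the boundary}
We say that the $x$-leaves \emph{creep} if some sequence of compact arcs of $x$-leaves converges, in the Hausdorff sense in $M$, to a compact subinterval of $J$ of positive length. The definitions and results of this section have evident counterparts for $y$-leaves.

\begin{lemma}\label{creep}
If the $x$-leaves creep, then $\tau=1$ somewhere on $J$. If the $y$-leaves creep, then $\tau=-1$ somewhere on $J$.
\end{lemma}
\begin{proof}
Let $L_j$ be the arcs of $x$-leaves. Let $\mathcal L$ be the set of subsequential limits $(s,e)\in J\times\SSS^2$ of sequences $(p_j,N(p_j))$ with $p_j\in L_j$. Given such a sequence and a small $d>0$, follow $L_j$ from $p_j$ until $f$ first reaches distance $d$ from $f(p_j)$. By Lemma \ref{estimate} we obtain, for each $(s,e)\in\mathcal L$, arbitrarily small numbers $t\neq0$ and points $(s+t,e_t)\in\mathcal L$ with
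\[
\langle\gamma(s+t)-\gamma(s),e\rangle=O(t^2),\qquad e_t=e+t\,\bt(s)\times e+O(t^2).
\]
The first relation shows that $e\perp\bt(s)$ for all points of $\mathcal L$. Therefore
\[
0=\langle e_t,\bt(s+t)\rangle=t\kappa(s)\langle e,\bn(s)\rangle+O(t^2),
\]
and so $e=\pm\bb(s)$ for all points of $\mathcal L$. The second relation now gives $\bb'=\bt\times\bb=-\bn$ at $s$, that is, $\tau(s)=1$.
\end{proof}

A leaf with compact closure in $M$ will be called a \emph{chord}. The absence of creeping, and the absence of chords, both persist when $M$ is shrunk.

\begin{lemma}\label{escape}
Suppose that the $x$-leaves do not creep.
\begin{enumerate}
\item If an end of an $x$-leaf accumulates at $s\in J$, then it converges to $s$.
\item If there are no $x$-chords, then for each $s\in J$ there are a neighbourhood $W$ of $s$ and a compact set $\mathcal K\subset\Omega$ such that every $x$-leaf meeting $W$ meets $\mathcal K$.
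\end{enumerate}
\end{lemma}
\begin{proof}
If either statement fails, there are a compact half-disc $V$ around $s$, and arcs of $x$-leaves in $V$ that join points $p_j\to s$ to the frontier of $V$ and eventually miss each compact subset of $\Omega$. A subsequence converges to a non-degenerate continuum in $J$, so the $x$-leaves creep.
\end{proof}

\subsection{Chords}
Suppose that the $x$-leaves do not creep. The two ends of an $x$-chord then converge to points of $J$, and these are distinct because $0<|w|\le2|X|$ in Lemma \ref{estimate}. The chord and the interval between its ends bound a closed disc in $M$, its \emph{cap}. Every $x$-leaf that meets a cap is a chord contained in it.

\begin{proposition}\label{chords}
Suppose that the $x$-leaves do not creep, and that no point of $J$ is removable. Then some point of $J$ has a neighbourhood that contains no $x$-chord.
\end{proposition}
\begin{proof}
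Assume that every neighbourhood of every point of $J$ contains an $x$-chord, and hence a cap. This remains true when $M$ is shrunk. We will produce a removable point.

\emph{Step 1: A rectangle that touches the boundary.} The interior of any cap contains three chords with disjoint caps, and none of these separates the other two. It follows that the space of $x$-leaves in this interior is not Hausdorff. Otherwise it would be a connected Hausdorff $1$-manifold, the local homeomorphism $y$ would be injective on it, and the chord with the middle value of $y$ would separate the others.

So there are points $p$, $q$ on distinct $x$-leaves, and points $p_j\to p$, $q_j\to q$ on short arcs of the $y$-leaves through them, such that $p_j$ and $q_j$ lie on one $x$-leaf. We can assume that $y(p)=y(q)=0$ and that $y(p_j)$ increases to $0$. The arcs $p_1q_1$ and $p_jq_j$, together with the two $y$-arcs, bound a disc. By (P2), every leaf that enters this disc crosses it between opposite sides, so $D$ maps it homeomorphically onto a rectangle.

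Apply Lemma \ref{dalembert} to the leaf through $p_1q_1$ and the $y$-leaf through $p$. After changing the sign of $x$ if necessary, we get a net $\tilde f$ on $[x_1,x_2]\times[-\epsilon,\epsilon]$, where $x_1=x(p)$ and $x_2=x(q)$, with a lift $\iota$ over $\{y<0\}$ into the cap. By (P4), $\iota$ extends continuously to $y=0$. It does not map the whole of this segment into $\Omega$, as $p$ and $q$ are on different leaves. Translating $x$, we have $x_1<0<x_2$ and
\[
\iota(0,0)\in J,\qquad \iota(x,0)\in\Omega\quad\text{for }x_1\le x<0\text{ and for }x=x_2.
\]
By Lemma \ref{dalembert}, $\iota$ continues to a lift over a neighbourhood of $[x_1,0)\times\{0\}$.

\emph{Step 2: The boundary values of $N$ are nowhere dense.} Apply Step 1 in two disjoint caps, and join short final pieces of the two arcs $\iota(0,y)$, $y\le0$, by an arc in $\Omega$. This cuts off a closed disc $\Delta\subset M$ such that $f(\partial\Delta)$ consists of finitely many compact regular $C^2$ arcs. By Sard's theorem, for $e$ in a dense open subset of $\SSS^2$ the function $h=\langle f,e\rangle$ has only non-degenerate critical points on each of these arcs. On this subset the number $n(e)$ of local maxima of $h|_{\partial\Delta}$ is locally bounded.

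We claim that $h$ has fewer than $n(e)$ critical points in $\inter\Delta$. Take finitely many of them, $p_i$. By a small perturbation that is constant near each $p_i$ and creates no critical point, we can make the values $h(p_i)$ distinct. The two sectors at $p_i$ in which $h>h(p_i)$ lie in different components of $\{h>h(p_i)\}\subset\Delta$. Otherwise a Jordan curve in $\{h\ge h(p_i)\}$ would enclose a lower sector, contrary to (P1). Each of the two components contains a local maximum of $h|_{\partial\Delta}$, again by (P1). Join two such maxima by an edge. The resulting graph has no cycle, since the ends of the edge with least $h(p_i)$ in a cycle would be connected within $\{h>h(p_i)\}$. This proves the claim.

Thus the number of points of $N^{-1}(e)\cap\inter\Delta$ is locally bounded on a dense open set. It is lower semicontinuous, because $N$ is a local diffeomorphism, and so it is locally constant on a dense open set. For $e$ in the latter set, all preimages of nearby values stay close to those of $e$. Hence the closed set $\Lambda\subset\SSS^2$ of cluster values of $N|_{\inter\Delta}$ at $\partial\Delta$ is nowhere dense.

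\emph{Step 3: The normal lies in a hemisphere.} The map $(s,\theta)\mapsto\cos\theta\,\bb(s)+\sin\theta\,\bn(s)$ is a local diffeomorphism where $\sin\theta\neq0$, since $\kappa\neq0$. For each rational interval $I$, the closed set of those $s$ for which it sends $\{s\}\times I$ into $\Lambda$ is therefore nowhere dense. By Baire's theorem, there is an interior point $s$ of $\Delta\cap J$ such that $\Lambda$ contains no arc of the great circle $\bt(s)^\perp$.

Take caps $\Delta_j$ shrinking to $s$. By Lemma \ref{estimate}, along each chord in $\Delta_j$ the normal is nearly constant, and nearly orthogonal to the line joining the images of the ends. Hence a subsequence of the connected sets $N(\inter\Delta_j)$ converges to a continuum in $\Lambda\cap\bt(s)^\perp$, which must be a point. Shrinking $M$ inside one of these caps, we can assume that, for some unit vector $e$,
\[
\langle N,e\rangle\ge1/2\ \text{ on }\Omega,\qquad \langle\bb,e\rangle\neq0\ \text{ on }J.
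\]
Let $P$ be the orthogonal projection of $f$ onto $e^\perp$. It is a local diffeomorphism on $\Omega$, and the curve $P|_J$ is regular with non-vanishing curvature. We can assume that its image $\bar\gamma$ is a strictly convex embedded arc.

\emph{Step 4: The projection avoids $\bar\gamma$.} The fibres of $P$ are countable. So we can choose a compact half-disc $V$ around a point $s\in J$, and a small disc $U$ around $P(s)$ that misses the projection of the frontier of $V$. The arc $\bar\gamma$ cuts $U$ into two halves. Over each half, $P|_{V\cap\Omega}$ is a proper local homeomorphism, so the number of preimages is finite and constant there. By lower semicontinuity this number is bounded on $\bar\gamma\cap U$. Let its maximum on $\bar\gamma\cap U$ be attained at $P(s')$. The preimages in $V\cap\Omega$ of nearby points of $\bar\gamma$ are then close to those of $P(s')$, and so stay away from $s'$. Shrinking $M$ around $s'$, we have
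\begin{equation}\label{avoid}
P(\Omega)\cap\bar\gamma=\emptyset.
\end{equation}

\emph{Step 5: A removable point.} Apply Step 1 once more, and let $\tilde P$ be the projection of $\tilde f$. By \eqref{avoid}, the regular curve $\tilde P(x,0)$ does not cross $\bar\gamma$ at $x=0$, and so is tangent to it.

Suppose that $\tilde f$ is singular at the origin. Then $\tilde f_y=\pm\tilde f_x$ there, so $\tilde f_y\times e$ is a non-zero normal vector to $\bar\gamma$ at $\tilde P(0,0)$. For small $t>0$, let $X_\pm$ be the vectors from $\tilde f(0,-t)$ to the images of the two ends of the chord through $\iota(0,-t)$. By \eqref{est1},
\[
\big|\langle X_\pm,\tilde f_y\times e\rangle-w_\pm\langle\tilde N,e\rangle\big|\le\tfrac14|w_\pm|,
\]
with $\tilde f_y$ and $\tilde N$ evaluated at $(0,-t)$. The numbers $w_\pm$ have opposite signs. They stay away from $0$ as $t\to0$, because $\tilde f$ is regular at $(x_1,0)$ and $(x_2,0)$. Hence $\bar\gamma$ has points on both sides of one of its tangent lines, a contradiction.

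So $\tilde P$ is a local diffeomorphism at the origin, and $\tilde P^{-1}(\bar\gamma)$ is locally a $C^2$ graph $y=g(x)$ with $g(0)=0$. By \eqref{avoid}, $g(x)>0$ for $x<0$. Fix a small $x_0<0$, and $\epsilon_1>0$ such that $\iota$ is a lift over $\{x_0\}\times[-\epsilon_1,\epsilon_1]$. Take a regular value $y_*$ of $g$ with $0<y_*<\min(\epsilon_1,g(x_0))$, and let $x_*$ be the first point of $[x_0,0]$ with $g(x_*)=y_*$. Then $g'(x_*)<0$. For $z$ near $(x_*,y_*)$ and below the graph, the whole rectangle spanned by $z$ and $(x_0,-\epsilon_1)$ is below the graph, and lifts by Lemma \ref{lifting}. On the graph the limits of $\iota$ are in $J$, by \eqref{avoid}. Remark \ref{halfnbhd} now gives a removable point.
\end{proof}

\section{Non-characteristic boundary curves}

\subsection{Density of cuspidal points}

\begin{proposition}\label{tame}
Suppose that neither family of leaves creeps, and that no point of $J$ is removable. Then $J$ contains a cuspidal point.
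\end{proposition}
\begin{proof}
Applying Proposition \ref{chords} to each family in turn, and shrinking, we can assume that there are no chords. Take $W$ and $\mathcal K$ as in Lemma \ref{escape}, for both families at once.

We first show that a single net describes $f$ near some boundary point. There are finitely many open arcs $\Gamma_i$ of $y$-leaves, each relatively compact in its leaf, such that every $x$-leaf meeting $\mathcal K$ crosses one of them. Let $S_i$ be the union of the $x$-leaves that cross $\Gamma_i$. It is open and connected, and its frontier in $\Omega$ is a union of $x$-leaves. A $y$-leaf crosses at most two of these, since of three the middle one would separate $S_i$. Hence only finitely many frontier leaves meet $\mathcal K$, and so only finitely many meet $W$. By Lemma \ref{escape}, each has at most two accumulation points on $J$. It follows that all but finitely many points of $W\cap J$ have a half-disc neighbourhood whose interior lies in a single $S_i$.

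The same holds for the other family. By Lemma \ref{dalembert} we can therefore shrink $M$ so that $D$ maps $\Omega$ injectively into a compact subset of an open rectangle, and $(f,N)=(\tilde f,\tilde N)\circ D$ for a net on this rectangle.

Let $E_s$ be the cluster set of $D$ at $s\in J$. It is a continuum, disjoint from $D(\Omega)$, on which $\tilde f=\gamma(s)$. We note:
\begin{itemize}
\item[$(*)$] If $\tilde f$ is injective near a point $z\in E_s$, then $E_s=\{z\}$, and $D=\tilde f^{-1}\circ f$ extends continuously and injectively to a neighbourhood of $s$.
\end{itemize}
Since $s$ is not removable, $(*)$ shows that every point of every $E_s$ is singular.

Next we find the normal on $E_s$. Put $\tilde\sigma=\sigma\circ\tilde f$, so that $\tilde\sigma=s$ on $E_s$. For any $C^1$ function $\psi$, the image under $\tilde\sigma$ of the set
\[
\{\psi=0,\ \ \dd\psi\neq0,\ \ \dd\psi\wedge\dd\tilde\sigma=0\}
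\]
has measure zero, by Sard's theorem on the $C^1$ curve $\{\psi=0,\ \dd\psi\neq0\}$. Apply this to the components of $\tilde f-\gamma\circ\tilde\sigma$. They vanish on $E_s$, and satisfy $\dd\psi\wedge\dd\tilde\sigma=0$ there because $\tilde f$ has rank one. So, for almost every $s$,
\[
\dd\tilde f=\bt(s)\,\dd\tilde\sigma\qquad\text{on }E_s.
\]
For such $s$ we have, on $E_s$, that $\dd\tilde\sigma\neq0$ and, by \eqref{structure}, that $\dd\tilde N\perp\bt(s)$. The function $\psi=\langle\tilde N,\bt\circ\tilde\sigma\rangle$ thus vanishes on $E_s$ and has $\dd\psi=\kappa\langle\tilde N,\bn\rangle\dd\tilde\sigma$ there. Applying the same observation to this function, we conclude that $\tilde N=\pm\bb(s)$ on $E_s$ for almost every $s$. As $(\tilde f,\tilde N)$ is an immersion, each of these sets $E_s$ is a single point.

Fix one of them, $E_{s_0}=\{z_0\}$, and choose the sign of $N$ so that $\tilde N(z_0)=\bb(s_0)$. The map $(\tilde f,\tilde N)$ embeds a closed disc around $z_0$, whose interior contains $E_s$ for all $s$ near $s_0$. The image contains $(\gamma(s),\bb(s))$ for almost all, and hence for all, such $s$. The preimage of this curve is a $C^2$ curve of singular points. By Lemma \ref{identify}, $\tau(s_0)\neq\pm1$ and $\tilde f$ coincides with $F$ near $z_0$. In particular $(*)$ applies at $z_0$. The extension of $D$ maps $J$ to the singular curve and $\Omega$ to one side of it. By invariance of domain, $s_0$ is cuspidal.
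\end{proof}

Applying Lemma \ref{creep} and Proposition \ref{tame} on each subinterval of $J$ gives:

\begin{theorem}\label{densethm}
Let $\gamma$ have $\kappa\neq0$ and $\tau\neq\pm1$ everywhere, and let $f$ be any pseudospherical surface bordered by $\gamma$. Then the points that are removable or cuspidal form a dense open subset of $J$.
\end{theorem}

\subsection{The end of an interval of cuspidal points}\label{endsection}
We now assume that $0\in J$ and that all points $s<0$ of $J$ are cuspidal. We normalize $N$ and $D$ so that, near these points,
\[
N=\nu,\qquad x=\int_0^\xi A,\qquad y=\int_0^\eta B.
\]
Then $F$ has a lift $\iota$ over a one-sided neighbourhood of $\{(s,s):s<0\}$.

\begin{lemma}\label{triangle}
For small $\delta>0$, the lift extends over the triangle $\{-\delta\le\xi<\eta<0\}$ or $\{-\delta\le\eta<\xi<0\}$, according to the sheet. At each point of the closure of this triangle that is not on the diagonal, $\iota$ has a limit in $\Omega$.
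\end{lemma}
\begin{proof}
By reflection we can assume that $A(0)\neq0$. We have $(r\circ F)_\eta=B(\eta)g$, where $g=\dd r(\bv)$ vanishes on the diagonal. Along $\gamma$ the gradient of $r$ is $\bn$, and the Hessian of $r$ takes the value $-\kappa$ on $(\bt,\bt)$. Hence $g_\eta=\kappa-B\kappa=A\kappa$ on the diagonal, and so, near the origin, $g$ vanishes nowhere else. Since $B\neq0$ on $[-\delta,0)$, it follows that $r\circ F\neq0$ on $[-\delta,0]^2$ off the diagonal. Thus $F$ does not meet $\gamma$ there. Now apply Lemma \ref{lifting} to segments parallel and close to the diagonal, and then (P4).
\end{proof}

\begin{proposition}\label{closed}
If $\tau(0)\neq\pm1$ and no point of $J$ is removable, then $0$ is cuspidal.
\end{proposition}
\begin{proof}
By reflection we can assume that the sheet is $\xi\le\eta$. We use $z=(\xi,\eta)$ as coordinates near the origin, and write $A$, $B$, $\kappa$ for the values at $0$. A net $\tilde f$ that agrees with $F$ on the triangle has the same $2$-jet as $F$ at the origin. With $\tilde\sigma=\sigma\circ\tilde f$ and $\tilde r=r\circ\tilde f$, this gives
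\begin{equation}\label{jets}
\begin{gathered}
\tilde\phi=\kappa(\eta-\xi)+o(|z|),\qquad \tilde\sigma=A\xi+B\eta+o(|z|),\\
\langle\tilde f-\gamma(0),\bn(0)\rangle=\tfrac\kappa2(A\xi^2+B\eta^2)+o(|z|^2),\\
\tilde r=\tfrac\kappa2AB(\eta-\xi)^2+o(|z|^2).
\end{gathered}
\end{equation}

\emph{Step 1: A net around the origin.} By Lemma \ref{triangle}, $F$ lifts over $[-\delta,0)\times\{0\}$. Solve the Goursat problem with the data of $F$ on $\eta=0$, and the data of the $y$-leaf through $\iota(-\delta,0)$ on $\xi=-\delta$. The solution agrees with $F$ for $\eta\le0$. For small $\delta_1>0$ its function $\tilde r$ has no zero on $[-\delta,0]\times[0,\delta_1]$ other than the origin, by \eqref{jets} and the proof of Lemma \ref{triangle}. By Lemma \ref{lifting} and (P4), it lifts over this rectangle with the origin removed.

Now solve the Goursat problem with the data of this solution on $\xi=0$, and the data of the $x$-leaf through $\iota(0,\delta_1)$ on $\eta=\delta_1$. We obtain a net $\tilde f$, defined around the origin and satisfying \eqref{jets}. It lifts over $\{\xi\le0,\ \xi<\eta\}$ near the origin, and over the top side of $R=[0,\delta_2]\times(0,\delta_1]$ for some $\delta_2>0$. Define $Q\subset R$ and the obstacles as in Lemma \ref{lifting}, with respect to the vertex $(0,\delta_1)$, so that
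\[
T_z=[0,\xi]\times[\eta,\delta_1].
\]
Since $Q$ contains a neighbourhood of the left side of $R$, we can \emph{reduce} $R$, by decreasing $\delta_1$ and then $\delta_2$, without changing $Q$ or the obstacles in what remains. By (P4), $\iota(z)\to0\in J$ as $z\to0$.

After reducing, we can assume that on $[-\delta_1,\delta_2]\times[-\delta_1,\delta_1]$ we have $|\tilde\phi|<\pi$ and $\tilde\phi_\xi<0<\tilde\phi_\eta$, and that $\tilde\sigma_\xi$, $\tilde\sigma_\eta$ have the signs of $A$, $B$. As $\tilde N$ is close to $\bb(0)$, we can also assume that $(\tilde\sigma,\tilde r)$ is a local diffeomorphism at the regular points of $\tilde f$. Every obstacle has $\tilde r=0$, and hence, by \eqref{jets} and after reducing, $\tilde\sigma>0$.

Our aim is to show that, after a further reduction, no obstacle is a regular point of $\tilde f$.

\emph{Step 2: Consequences of the saddle property.} We can assume that there is an obstacle $(\xi_0,\eta_0)$. The path from $(-\delta_1,-\delta_1)$ up to $(-\delta_1,\eta_0)$, and then across to $(\xi_0,\eta_0)$, lifts to an arc $\Gamma$ that joins $-\delta_1\in J$ to a point $s_0>0$ of $J$. It cuts off a closed disc $\Delta$, which is a neighbourhood of $0$ in $M$.

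Suppose that $AB>0$, so that $A$ and $B$ are both positive. By \eqref{jets}, the function $\langle f-\gamma(s),\bn(s)\rangle$ is positive on the compact arc $\Gamma$ for $s=0$, and hence for all small $|s|$. By \eqref{convex} and (P1) it is then positive on $\inter\Delta$. Taking $s=\sigma(f(p))$, we find that $r(f(p))>0$ for all $p\in\Omega$ near $0$. After reducing $R$:
\begin{itemize}
\item[(a)] If $AB>0$, then $\tilde r>0$ on $Q$.
\end{itemize}

Suppose that $AB<0$. Along $\Gamma$ the function $\sigma\circ f$ goes from $-\delta_1$ to $s_0$, and it is strictly monotone on each of the two legs. So it takes each value $s\in(-\delta_1,s_0)$ exactly once on $\Gamma$, and the level set $\{\sigma\circ f=s\}$ meets $\partial\Delta$ in just two points. By (P1), this level set is a locally finite graph without end points in $\inter\Delta$, and it contains no Jordan curve in $\Delta$. It cannot contain two disjoint arcs that both tend to $s\in J$. Indeed, each of them could be prolonged in the other direction until it tends to one of the two boundary points, and this would produce a Jordan curve.

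Put $\rho=\sign(A)\,\tilde\sigma$, so that $\rho_\xi>0>\rho_\eta$. Let $z$ be an obstacle with $\xi<\delta_2$, and suppose that it is a strict local minimum of $\rho$ on the set of obstacles. For $z'\notin Q$ near $z$, the rectangle $T_{z'}$ contains an obstacle, which is near $z$ because $Q$ is open. Hence $z$ is also a strict local minimum of $\rho$ on $R\setminus Q$. Both halves of the level curve of $\rho$ through $z$ then lie in $Q$ near $z$, and they lift to two arcs of the kind just excluded. After reducing $R$:
\begin{itemize}
\item[(b)] If $AB<0$, then no obstacle with $\xi<\delta_2$ is a strict local minimum of $\rho$ on the set of obstacles.
\end{itemize}

\emph{Step 3: There is no regular obstacle with $\xi<\delta_2$.} Suppose that there is one. As $\tilde\phi>0$ on $Q$, it has $\tilde\phi>0$. Choose a smooth non-decreasing function $\mu(\xi)\ge0$ that vanishes at this obstacle and has $\mu(\delta_2)=\pi$. The maximum of $\tilde\phi-\mu$ on the compact set $\overline R\setminus Q$ is positive, and is attained at an interior point $z$ of $R$. Since $\tilde\phi-\mu$ decreases strictly with $\xi$ and increases strictly with $\eta$, the point $z$ is a regular obstacle. Moreover $Q$ contains everything above the level curve $\ell$ of $\tilde\phi-\mu$ through $z$, and $\ell$ has finite positive slope.

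All obstacles near $z$ lie on the regular curve $c=\{\tilde r=0\}$. Suppose that $c$ has finite positive slope at $z$. Then, near $z$, the points above $c$ belong to $Q$, and the obstacles are exactly the points of $c\setminus Q$. This closed set contains no arc of $c$, because such an arc would give removable points, by Remark \ref{halfnbhd}.

If $AB>0$, then (a) shows that $c$ is tangent to $\ell$ and disjoint from $Q$. This contradicts the previous paragraph.

If $AB<0$, we use that $\rho$ is a regular parameter on $c$. When $c$ has finite positive slope at $z$, take a point of $c\cap Q$ near $z$ at which $\rho<\rho(z)$, and move along $c$ towards $z$. The first obstacle that we meet contradicts (b). Otherwise, one half of $c$ leaves $z$ in a direction with $\dd\xi\le0\le\dd\eta$. This is the half on which $\rho<\rho(z)$, and it lies above $\ell$, hence in $Q$. Then $z$ itself contradicts (b).

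\emph{Step 4: Conclusion.} If $z\in R$ and $\tilde\phi(z)>0$, then $\tilde\phi>0$ on $T_z$. By Step 3 and Lemma \ref{lifting}, $\tilde f$ therefore lifts over all of $\{\tilde\phi>0\}$ near the origin. The lift extends continuously to the $C^1$ curve $\{\tilde\phi=0\}$, and maps it into $J$, since $\sin\phi\neq0$ on $\Omega$. By \eqref{jets} this curve can be parametrized by $s=\tilde\sigma$, and then $\tilde f=\gamma(s)$ along it. Lemma \ref{identify} and Remark \ref{halfnbhd} show that $0$ is cuspidal.
\end{proof}

Suppose that $\tau\neq\pm1$ on $J$ and that no point is removable. By Theorem \ref{densethm}, the open set of cuspidal points is not empty. By Proposition \ref{closed}, applied in both directions along $\gamma$, a component of it has no end point in $J$. We have proved:

\begin{theorem}\label{noncharthm}
Let $\gamma$ have $\kappa\neq0$ and $\tau\neq\pm1$ everywhere, and let $f$ be a pseudospherical surface bordered by $\gamma$. If no point of $J$ is removable, then every point of $J$ is cuspidal.
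\end{theorem}

\section{Boundary curves with characteristic points}

We now drop the assumption on the torsion. Along an arc with $\tau\equiv1$ the $x$-leaves may creep, but then the boundary is not singular.

\begin{lemma}\label{bounded}
Suppose that the $y$-leaves do not creep and have no chords, and that the $x$-leaves creep. Then $H$ is bounded near some point of $J$.
\end{lemma}
\begin{proof}
Choose the sign of $N$ so that $0<\phi<\pi$. Let arcs $L_j$ of $x$-leaves converge to an interval with interior point $s_0$. Take $W\ni s_0$ and $\mathcal K$ as in Lemma \ref{escape}, for the $y$-leaves. Along an arc of a $y$-leaf, $\phi_x$ changes by $\int\sin\phi\,\dd y$, which is at most $2d_0$ in absolute value by Lemma \ref{estimate}. Hence $\phi_x$ is bounded on $W\cap\Omega$. By \eqref{structure}, the maps $\phi$, $f_x$ and $N$ are uniformly Lipschitz along the $x$-leaves in $W$.

Let $V\subset W$ be a small compact topological rectangle whose base is an interval of $J$ around $s_0$. For large $j$, a subarc of $L_j$ crosses $V$ from one lateral side to the other. Let $p_i\to s_0$ in $\Omega$. For large $i$, the point $p_i$ lies on or between two of these subarcs, and both tend to the base as $i\to\infty$. By (P2), the $x$-leaf through $p_i$ stays between them, in each direction, until it reaches a lateral side. So there is a number $l>0$ such that the arcs of length $2l$ centred at $p_i$ exist, lie in $V$, and approach $J$.

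Parametrize these arcs by $t=x-x(p_i)\in[-l,l]$, and pass to a subsequence. Then $f$ converges in $C^1$ to a unit speed curve in $\gamma$, that is, to $\gamma(s_0\pm t)$. Also $\phi$ and $N$ converge uniformly to Lipschitz maps $\phi_\infty$ and $N_\infty\perp\bt$. The equation for $f_{xx}$ passes to the limit, and gives $\kappa\bn=\mp\phi_\infty'\,N_\infty\times\bt$ almost everywhere. Hence $\phi_\infty$ is $C^1$ with $|\phi_\infty'|=\kappa$. Since it takes values in $[0,\pi]$, it follows that $0<\phi_\infty(0)<\pi$. Thus there is no sequence $p_i\to s_0$ with $|H(p_i)|\to\infty$.
\end{proof}

Next we consider a cuspidal edge that runs into a point with $\tau=1$.

\begin{lemma}\label{charend}
Suppose that $0\in J$, that all points $s<0$ of $J$ are cuspidal, and that $\tau(0)=1$. Then the sheet along these points is $\eta\le\xi$, and every neighbourhood of $0$ contains a non-cuspidal point $s\neq0$ of $J$.
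\end{lemma}
\begin{proof}
We use the notation of Section \ref{endsection}. Now $A(0)=1$ and $B(0)=0$. If the sheet were $\xi\le\eta$, then by Lemma \ref{triangle} the point $\iota(-\delta,\eta)$ would converge in $\Omega$ as $\eta\to0$. But $\phi_y=\omega_\eta/B(\eta)$ is unbounded along this curve, whereas $\phi$ is $C^1$ on $\Omega$.

So the sheet is $\eta\le\xi$, and $F$ lifts over $\{0\}\times[-\delta,0)$. Let $\tilde f$ be the net on $R=[0,\delta_1]\times[-\delta,0)$ with the data of $F$ on $\xi=0$, and the data of the $x$-leaf through $\iota(0,-\delta)$ on $\eta=-\delta$. Its angle solves $\tilde\phi_{\xi\eta}=AB\sin\tilde\phi$, with data that are $C^1$ up to $\eta=0$. Hence $\tilde\phi$ is $C^1$ on $\overline R$, and $\tilde f$ and its frame extend continuously to $\overline R$. Take $\delta$, and then $\delta_1$, small. The frame is then nearly constant, $\tilde\phi_\xi<0<\tilde\phi_\eta$ on $\overline R$, and $-\pi<\tilde\phi<0$ except at the origin.

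We claim that $\tilde f(\xi,\eta)\neq\gamma(0)$ at points of $\overline R$ with $\xi>0$. Otherwise
\[
X:=\gamma(0)-F(0,\eta)=\int_0^\xi A(t)\,\tilde f_x(t,\eta)\,\dd t=\int_\eta^0B(t)\,\bv(0,t)\,\dd t.
\]
Let $a=\bu$ and $m=\nu\times\bu$, evaluated at $(0,\eta)$. Since $\partial_\xi\tilde f_x=-\tilde\phi_\xi\,\tilde N\times\tilde f_x$, the first integral gives $\langle X,a\rangle>0$ and $\langle X,m\rangle>0$. By the second integral, $\langle X,a\rangle>0$ forces $\eta<0$ and $B>0$ on $[\eta,0)$. But then $w=\int_\eta^0B(t)\sin\omega(0,t)\,\dd t<0$, and Lemma \ref{estimate} for $y$-leaves gives $\langle X,m\rangle<0$. This proves the claim.

Apply Lemma \ref{lifting} with the vertex $(0,-\delta)$. If there is an obstacle, call it $z$. If there is none, then all of $R$ lifts, and we take $z=(\delta_1,0)$. In that case the limit of $\iota$ at $z$ is not in $\Omega$, because $\phi_y=\tilde\phi_\eta/B$ is unbounded near $z$. In both cases $\iota$ converges at $z$ to a point $s\in J$. By the claim $s\neq0$, and by (P3) $s$ is as close to $0$ as we wish. It is not cuspidal, since $\sin\tilde\phi(z)\neq0$.
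\end{proof}

We can now state the main result, in which nothing is assumed about the torsion.

\begin{theorem}\label{mainthm}
Let $\gamma:J\to\real^3$ be a smooth regular curve with non-vanishing curvature. Let $f$ be a pseudospherical surface of class $C^k$, $3\le k\le\infty$, bordered by $\gamma$. The following are equivalent:
\begin{enumerate}
\item\label{m1} The mean curvature is unbounded in every neighbourhood of every point of $J$.
\item\label{m2} No point of $J$ is removable, and there is no subinterval on which $\tau\equiv1$ or $\tau\equiv-1$.
\item\label{m3} The torsion never takes the values $\pm1$, and every point of $J$ is cuspidal. That is, near $J$ the surface $f$ is a reparametrization of one of the two sheets of the wave front $F$ given by \eqref{omega} and \eqref{frontal}.
\end{enumerate}
Consequently, up to reparametrization, the number of germs along $\gamma$ of surfaces satisfying \eqref{m1} is two if $\tau\neq\pm1$ everywhere, and zero otherwise.
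\end{theorem}
\begin{proof}
Clearly \eqref{m3} implies \eqref{m1}.

Assume \eqref{m1}. Then no point is removable. Suppose that \eqref{m2} fails. After shrinking and reflecting, $\tau\equiv1$. By Lemma \ref{creep} the $y$-leaves do not creep, and by Proposition \ref{chords} we can shrink $M$ so that they have no chords. By Lemma \ref{bounded} the $x$-leaves do not creep either. Proposition \ref{tame} now gives a cuspidal point, and at such a point $\tau\neq1$. This contradiction proves \eqref{m2}.

Assume \eqref{m2}. The closed set $Z=\{\tau=\pm1\}$ is nowhere dense, and by Theorem \ref{noncharthm} its complement is exactly the set of cuspidal points. By Lemma \ref{charend} and its reflection, $Z$ has no isolated point. Suppose that $Z$ is not empty; after reflecting, it contains a point with $\tau=1$. Arbitrarily near this point there is a component $(s_1,s_2)$ of $J\setminus Z$ with both ends in $Z$, and so with $\tau(s_1)=\tau(s_2)=1$. Lemma \ref{charend} at $s_2$ shows that the sheet along this component is $\eta\le\xi$. The same lemma at $s_1$, with the direction of $\gamma$ reversed, shows that it is $\xi\le\eta$. Hence $Z$ is empty, which is \eqref{m3}.

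Finally, if $\tau\neq\pm1$ everywhere, then each sheet of $F$, restricted to a neighbourhood of the diagonal, is a bordered surface satisfying \eqref{m3}. The two are distinct because $F$ is locally injective.
\end{proof}

\section{Examples}\label{examplesection}

\subsection{Applications}

\begin{example}
If $\gamma$ is a circle or a circular helix with $\tau\neq\pm1$, then $F$ is a surface of revolution or a helical surface \cite[Section 4.3]{brander}. By Theorem \ref{noncharthm}, any pseudospherical surface with an arc of $\gamma$ as a natural boundary coincides with one of these classical surfaces near the arc. For the unit circle it is the pseudosphere.

The Viviani curve used in \cite{brander} has $\kappa\neq0$, and $\tau=\pm1$ at four points. In the frontal computed there, a second singular curve branches off at each of these points. Theorem \ref{mainthm} shows that no other construction does better: an open arc containing one of the four points is not a natural boundary of any $C^3$ pseudospherical surface.
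\end{example}

\subsection{The hypotheses are needed}

\begin{example}
\emph{Failure in class $C^{2,1}$.} Let $\gamma$ have $\tau>1$, so that $A>0>B$. We insert a cone singularity, of the kind described in \cite[Theorem 4.2]{brander}, at a given point $0\in J$. Cut $J$ at $0$, and insert an interval of length $\sqrt2\,\pi$ on which
\[
(A,B,\kappa)=(1/2,\,-1/2,\,1).
\]
The equations \eqref{omega} and \eqref{frontal}, with these piecewise smooth coefficients, have locally Lipschitz solutions, as one sees by smoothing the coefficients and passing to the limit. We have $0<\omega<\pi$ for small $\eta-\xi>0$.

In the coordinates $x=\int A$ and $y=\int B$, the derivatives of $F$ and $\nu$ are $\bu$, $\bv$, $\bu\times\nu$ and $-\bv\times\nu$, and these are locally Lipschitz. Where $0<\omega<\pi$, the image of $F$ is therefore locally a graph whose gradient is $C^{1,1}$. So it is a $C^{2,1}$ surface, and $K=-1$ because $\nu_x\times\nu_y=-F_x\times F_y$.

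Along the diagonal, $F'=(A+B)\bu$ and the frame rotates with angular velocity $(A-B)\bu+\kappa\nu$. On the inserted interval $F$ is constant, while the frame makes exactly one turn about $\bu+\nu$. The diagonal thus traces out $\gamma$, with a pause at $\gamma(0)$. Collapsing the inserted part of the diagonal to a point, we obtain a $C^{2,1}$ surface bordered by $\gamma$, with $|H|\to\infty$ at every boundary point. Its tangent plane has no limit at $0$, so it is not a sheet of the wave front of $\gamma$.
\end{example}

\begin{example}\label{charexample}
\emph{Arcs of constant torsion.} Let $0\in J$, and let $\gamma$ have $\tau\equiv1$ and total curvature less than $\pi/2$. For any $c\neq0$, solve
\[
\phi_{x\eta}=2\eta\sin\phi,\qquad \phi(x,0)=\frac\pi2-\int_0^x\kappa,\qquad \phi(0,\eta)=\frac\pi2+c\eta.
\]
With $y=\eta^2$ this is a solution of the sine-Gordon equation for $y>0$. For small $y$ it gives a smooth pseudospherical surface bordered by $\gamma$, with bounded mean curvature. The curvature $|\phi_y|\sim|c|/(2\sqrt y)$ of the $y$-leaves is unbounded near every boundary point, so no point is removable. Thus the condition on $\tau$ cannot be omitted from item \eqref{m2} of Theorem \ref{mainthm}.
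\end{example}

\begin{example}\label{diniexample}
\emph{Straight lines.} Consider Dini's surface
\[
f(u,v)=\big(a\sin v\cos u,\ a\sin v\sin u,\ a(\cos v+\log\tan(v/2))+bu\big),
\]
where $0<v<\pi/2$, $a^2+b^2=1$ and $ab\neq0$. If we use the third component $s$ as a coordinate in place of $u$, then $f$ extends continuously to $v=0$, with boundary values $(0,0,s)$. The mean curvature satisfies $|H|=|\cot2v|\to\infty$, but the normal winds infinitely often around the axis and has no limit at any boundary point. So without the assumption $\kappa\neq0$, a surface need not extend as a wave front across any point of a singular boundary.
\end{example}

\end{document}
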